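# Spiders' webs that are Sierpiński carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dourekas proved that the Julia set of $\sum_{k=0}^{p-1}\exp(e^{2\pi ik/p}z)$, $p\ge3$, is a spider's web containing a Cantor bouquet of fast escaping curves. We determine the topology of the whole fast escaping set for a much larger class of functions. Its levels are locally connected and, except for countably many values of the defining radius, become Sierpiński carpets when $\infty$ is added. They therefore contain a copy of every closed nowhere dense plane set. For Dourekas's functions, among others, we also prove that the escaping set is arcwise connected and that there are no wandering domains.

## 1. Introduction

Let $f$ be a transcendental entire function, with Julia set $J(f)$, escaping set $I(f)$ and maximum modulus $M(r)$. Call $R>0$ *admissible* if $M(r)>r$ for $r\ge R$. Put
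$$A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for all }n\ge0\},\qquad X_q=f^{-q}(A_R(f))\quad(q\ge0).$$
The *levels* $X_q$ are closed and forward invariant. They increase to the fast escaping set $A(f)$. The components of $\mathbb C\setminus X_q$ are the *holes* of $X_q$. A *spider's web* is a connected set containing the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\mathbb C$.

For $p\ge3$ and $\omega=e^{2\pi i/p}$, let $\mathcal E_p$ be the family of functions $\sum_{k=0}^{p-1}a_k\exp(\omega^kz)$ with all $a_k\ne0$. Let $f_p$ be the member with all $a_k=1$.

### Previous results

Rippon and Stallard [RS] gave many functions for which the levels are spiders' webs. Osborne [O] studied the components of $\mathbb C\setminus A(f)$ for such functions. Sixsmith [S] proved that $A_R(f)$, $A(f)$, $I(f)$ and $J(f)$ are spiders' webs for $f\in\mathcal E_p$. In these results the loops of the web are only shown to be continua.

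Dourekas [D1] proved that $J(f_p)$ contains a Cantor bouquet whose curves, minus their endpoints, lie in $A(f_p)$. In [D2] he excluded wandering domains for real multiples of $f_p$ with $p$ even.

For functions of finite order in the Eremenko–Lyubich class, every escaping point is joined to $\infty$ by a curve in $I(f)$ [RRRS], and $J(f)$ contains a Cantor bouquet [BJR]. In that class, however, $A_R(f)$ is never a spider's web [RS, Theorem 1.8]. Carpets are known to occur as transcendental *Julia* sets (see [SC]), with Fatou components as holes. To my knowledge, they have not been found among the levels of $A(f)$.

### New results

Let $\mathcal P$ be the class of entire functions $f$ such that
$$\max_{|w-z|\le|z|^{1-\alpha}}\log|f(w)|=u(z)+O(|z|^{\rho-\alpha})\quad(z\to\infty),\qquad u(re^{i\theta})=r^\rho h(\theta),\tag{1}$$
for some $\rho>0$, some $0<\alpha<\min\{1,\rho\}$, and some **positive** $2\pi$-periodic Lipschitz function $h$. This is a quantitative form of completely regular growth with positive indicator.

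The class contains every $\mathcal E_p$ and, more generally, every exponential polynomial with positive indicator. It also contains the Weierstrass $\sigma$-function of the square lattice and, almost surely, the Gaussian entire function (Section 2).

**Theorem A.** *Let $f\in\mathcal P$ and let $R$ be admissible.*

1. *Each level $X_q$ is a locally connected, arcwise connected spider's web contained in $J(f)$. Its holes are bounded Jordan domains whose spherical diameters tend to $0$.*
2. *For all but countably many $R$, every $X_q\cup\{\infty\}$ is a Sierpiński carpet.*
3. *For every closed nowhere dense set $Y\subset\mathbb C$, some homeomorphism of $\mathbb C$ maps $Y$ into $A_R(f)$.*
4. *$A(f)$ is arcwise connected, and is homeomorphic to $A(g)$ for every $g\in\mathcal P$.*

Since $J(f)=\partial A(f)$ [RS], it follows that $J(f)$ is a spider's web. Taking $Y$ to be a straight brush in part 3 gives a Cantor bouquet in the sense of [BJR], lying in $J(f)\cap A(f)$ together with its endpoints. Thus Theorem A contains the statement of Dourekas's theorem. The carpets are forward invariant, but we do not claim this for the copies of $Y$.

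Call $z$ *rapid* if $z\in I(f)$ and $\limsup n^{-1}\log\log|f^n(z)|=\infty$. Every point of $A(f)$ is rapid [RS, Theorem 2.2].

**Theorem B.** *Suppose that either*

- *(i) $f\in\mathcal P$ and $z$ is rapid; or*
- *(ii) $f\in\mathcal E_p$ with $p\ge4$ or $f$ is a nonzero multiple of $f_3$, and the orbit of $z$ is unbounded.*

*Then $z\in J(f)$, and there is an arc from $z$ to $\infty$ that lies in $A(f)$ except possibly for its ends. For the functions in (ii), which include every $f_p$, the set $I(f)$ is arcwise connected and there are no wandering domains.*

For sums $\sum a_je^{b_jz}$, Theorem A has the widest possible scope. It applies when $0$ is interior to the convex hull of the $b_j$. Otherwise $f$ is bounded on a ray, so $A_R(f)$ is not a spider's web [RS, Theorem 1.8]. The exceptional values of $R$ in part 2 do occur, as shown at the end of Section 5.

## 2. Examples

On the disc in (1) we have $u(w)=u(z)+O(|z|^{\rho-\alpha})$. So it suffices to check that $\log|f(w)|\le u(w)+O(|w|^{\rho-\alpha})$ for all large $w$, and that the reverse inequality holds at one point of each disc.

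**Exponential polynomials.** Let $f=\sum P_je^{Q_j}$, with polynomials $P_j\not\equiv0$ and $Q_j$, where $Q_i-Q_j$ is nonconstant for $i\ne j$. Let $\rho=\max\deg Q_j$, and let $b_j$ be the coefficient of $z^\rho$ in $Q_j$. Suppose that $0$ is interior to the convex hull of the $b_j$. Then $u(z)=\max_j\operatorname{Re}(b_jz^\rho)$ is positive for $z\neq0$.

Fix any $\alpha\in(0,1)$. We have $\max_j\log|P_je^{Q_j}|=u+O(|z|^{\rho-\alpha})$. At angular distance at least $|z|^{-\alpha}/2$ from a certain finite set of rays, $|\operatorname{Re}(Q_i-Q_j)|\ge c|z|^{1-\alpha}$ for all $i\ne j$ and large $z$. There one term dominates the sum. Hence (1) holds.

**Symmetric quotients.** If $g(z^k)\in\mathcal P$, then $g\in\mathcal P$, with order $\rho/k$ and any exponent below $\alpha/k$. This covers $\frac12(\cos z^{1/4}+\cosh z^{1/4})$, whose web is pictured in [RS].

**The $\sigma$-function.** For the lattice $\mathbb Z+i\mathbb Z$, the function $|\sigma(z)|e^{-\pi|z|^2/2}$ is doubly periodic. So (1) holds with $u=\pi|z|^2/2$.

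**The Gaussian entire function.** Let $f=\sum\xi_nz^n/\sqrt{n!}$, with independent standard complex Gaussians $\xi_n$. Almost surely $|\xi_n|=O(n)$, so Cauchy–Schwarz gives $\log|f|\le|z|^2/2+O(\log|z|)$. Also $\mathbb P(|f(z)|<|z|^{-2}e^{|z|^2/2})\le|z|^{-4}$. Borel–Cantelli gives the lower bound at all large points of $\mathbb Z+i\mathbb Z$.

## 3. Level curves and expansion

Fix $f\in\mathcal P$ and $0<\beta<\alpha$. Positive constants $c,C$ may change from line to line. By (1), $\log M(r)\sim r^\rho\max h$.

We use subharmonic limits, in the manner of Azarin [A]. A *family of curves* will mean the image of the family of vertical lines under a bi-Lipschitz homeomorphism of the plane. Write $\xi=x+iy$.

**Lemma 1.** *Let $v_k=(\log|g_k|-c_k)/N_k$, with $g_k\not\equiv0$ entire, $c_k\in\mathbb R$ and $N_k>0$. Let $v$ be locally Lipschitz on $\mathbb C$. Suppose that $v_k\le v+o(1)$ locally uniformly, and that each $\xi$ is a limit of points $\xi_k$ with $v_k(\xi_k)\to v(\xi)$. Then $v_k\to v$ in $L^1_{\rm loc}$.*

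*Given finitely many families of curves, there is a subsequence for which almost every curve in each family is **good**, in the following sense. It contains no zero of any $g_k$, and on it $v_k\to v$ locally uniformly and*
$$g_k'/(N_kg_k)\to v_x-iv_y\quad\text{in }L^1_{\rm loc}(\text{arc length}).$$

*Proof.* We use two standard facts [H, Theorems 3.2.12–13]. A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Along such a subsequence the gradients also converge in $L^1_{\rm loc}$.

Any subsequential limit of $(v_k)$ is at most $v$ by the first hypothesis. It is at least $v$ by the sub-mean inequality at the points $\xi_k$. Thus $v_k\to v$ and $\nabla v_k\to\nabla v$ in $L^1_{\rm loc}$.

Pass to a subsequence for which the errors are summable on each compact set. By Fubini's theorem, both convergences hold in $L^1_{\rm loc}$ on almost every curve. In one dimension, they imply locally uniform convergence. Only countably many curves in each family contain a zero. ∎

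**Lemma 2.** *There is $C_0>1$ such that, for all large $r$:*

- *(i) $\min_{|z|=r'}|f(z)|>C_0M(r)$ for some $r'\in(r,C_0r)$;*
- *(ii) $f$ has a zero in $\{r<|z|<2r\}$.*

*Proof.* Choose $C_0$ with $C_0^\rho\min h>\max h$. Given $r_k\to\infty$, apply Lemma 1 to $v_k=r_k^{-\rho}\log|f(r_ke^\xi)|$ and $v=e^{\rho x}h(y)$. A good vertical line just to the left of $x=\log C_0$ gives (i) along a subsequence. As $(r_k)$ was arbitrary, (i) follows.

If (ii) failed for every $r_k$, then $v$ would be harmonic in $0<x<\log2$. But its mean over a period in $y$ is not an affine function of $x$. ∎

By (i), if $G$ is a bounded domain, every component of $f^{-n}(G)$ is bounded and is mapped properly onto $G$.

Let $L=\operatorname{Lip}(h)/\min h$ and $\Lambda=1+L/\rho$. For $0<t\le1$ define the box
$$B(z,t)=\{ze^{t(x+iy)}:|x|<\Lambda,\ |y|<1\}.$$
Its *top* is the side $y=1$, and its *bottom* is the side $y=-1$. The next proposition is the main analytic step.

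**Proposition 3.** *For each $\Theta\ge1$ there is $t_0\in(0,1)$ with the following property. Let $|z|^{-\beta}\le t\le t_0$. Let $\gamma$ be an arc from $z$ to $\partial B(z,t)$, otherwise contained in $B(z,t)$, on which $f\ne0$ and $\log|f|$ oscillates by at most $\Theta$. Then either*

- *$\gamma$ ends on the top, and $\arg f$ increases by more than $\Theta$ along some subarc; or*
- *$\gamma$ ends on the bottom, and $\arg f$ decreases by more than $\Theta$ along some subarc.*

*Proof.* Suppose there are counterexamples $(z_k,t_k,\gamma_k)$ with $t_k\to0$. Then $z_k\to\infty$. Put
$$g_k(\xi)=f(z_ke^{t_k\xi}),\qquad N_k=t_ku(z_k),\qquad v_k=\frac{\log|g_k|-u(z_k)}{N_k}.$$
Note that $N_k\ge c|z_k|^{\rho-\beta}\to\infty$. By Arzelà–Ascoli, along a subsequence,
$$\frac{u(z_ke^{t_k\xi})-u(z_k)}{N_k}\to v(\xi)=\rho x+\psi(y)$$
locally uniformly, where $\psi$ is $L$-Lipschitz and $\psi(0)=0$.

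After this rescaling, the radius of the disc in (1) and the error term are both $O(|z_k|^{\beta-\alpha})$. So Lemma 1 applies. We use it for horizontal lines, vertical lines and the level curves of $v$. Regard $\gamma_k$ as an arc in the $\xi$-plane. We may assume that $\gamma_k$ converges in the Hausdorff metric to a continuum $\gamma_\infty\ni0$.

*Step 1: $v=0$ on $\gamma_\infty$.* Surround $\xi\in\gamma_\infty$ by an arbitrarily small rectangle with good sides. Since $\operatorname{diam}\gamma_k\ge1$, the arc $\gamma_k$ meets the boundary of the rectangle for large $k$. On that boundary $v_k\to v$ uniformly, while $|v_k-v_k(0)|\le\Theta/N_k$ on $\gamma_k$. Shrinking the rectangle gives $v_k(0)\to v(\xi)$. This holds for every $\xi\in\gamma_\infty$, so $v(\xi)=v(0)=0$.

In particular $|x|\le L/\rho<\Lambda$ on $\gamma_\infty$. So for large $k$, the arc $\gamma_k$ ends on the top or the bottom. We may assume that the side is always the same.

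*Step 2: the argument principle.* Choose good heights $y_1<y_2$, in $(0,1)$ for the top and in $(-1,0)$ for the bottom. Then $\gamma_k$ has a subarc $\tau_k$ that is a crosscut of the strip $y_1<y<y_2$. It runs upwards in the first case and downwards in the second.

For a small $\eta>0$ such that $\{v=-\rho\eta\}$ is good, let $\Gamma$ be the arc
$$x=-\psi(y)/\rho-\eta,\qquad y_1\le y\le y_2.$$
For large $k$, the arc $\tau_k$ lies to the right of $\Gamma$. Together with two horizontal segments of length $\eta+o(1)$, these arcs form a Jordan curve containing no zero of $g_k$.

Let $\Delta$ denote the change of $\arg g_k$ in the upward direction. Then
$$\frac{\Delta_\Gamma}{N_k}\to\int_\Gamma(\rho\,dy-\psi'\,dx)=\int_{y_1}^{y_2}\Big(\rho+\frac{\psi'^2}{\rho}\Big)dy\ge\rho(y_2-y_1).$$
On each horizontal segment, $\arg g_k$ changes by at most $(L\eta+o(1))N_k$. Since $g_k$ has no poles, the argument principle gives
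$$\Delta_{\tau_k}\ge\big(\rho(y_2-y_1)-2L\eta-o(1)\big)N_k.$$
For small $\eta$ this tends to infinity. In both cases this contradicts the choice of $\gamma_k$. ∎

Call a set $E\subset\mathbb C\setminus\{0\}$ **small** if $|w-w'|\le|w|/4$ for all $w,w'\in E$. Put $\ell(z)=2(\Lambda+1)|z|^{1-\beta}$, so that $B(z,|z|^{-\beta})\subset D(z,\ell(z))$ for large $z$.

**Lemma 4.** *There is $c_1>0$ such that the following hold whenever $|z|$ is large and $E$ is a connected set containing $z$.*

- *(i) If $f(E)$ is small, then $E\subset D(z,\ell(z))$. In particular, $E$ is small.*
- *(ii) If $0<\lambda\le\ell(z)$ and $E\not\subset D(z,\lambda)$, then*
$$\log\sup_E|f-f(z)|\ge u(z)-C|z|^{\rho-\beta}\log\frac{2\ell(z)}\lambda.$$
- *(iii) If $\log|f-f(z)|\le(1-\beta/2)u(z)$ on $E$, then $E\subset D(z,\varepsilon(z))$, where $\varepsilon(z)=\exp(-c_1|z|^\beta)$.*

*Proof.* Write $\ell=\ell(z)$. If $f(z)\ne0$, let $V$ be the component of $\{|f-f(z)|<|f(z)|/2\}$ containing $z$. On $V$, both $\log|f|$ and $\arg f$ oscillate by less than $2$. Proposition 3 with $\Theta=2$ gives $V\subset B(z,|z|^{-\beta})$. This proves (i).

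Let $\phi(s)=\max_{|w-z|=s}\log|f(w)-f(z)|$. By the inclusion just proved, $e^{\phi(\ell)}\ge|f(z)|/2$; this is trivial if $f(z)=0$. Hence $|f|\le3e^{\phi(\ell)}$ on $D(z,\ell)$. Now (1) gives
$$u(z)-C|z|^{\rho-\beta}\le\phi(\ell)\le\phi(2\ell)\le u(z)+C|z|^{\rho-\beta}.$$
By the three circles theorem,
$$\phi(\ell)-\phi(\lambda/2)\le C|z|^{\rho-\beta}\log(2\ell/\lambda).$$

The Beurling–Nevanlinna theorem [R, §4.5] provides an absolute constant $c_0>0$ with this property: a subharmonic function on the unit disc that is at most $0$, and has infimum at most $-1$ on each circle about $0$, is at most $-c_0$ on the circle of radius $1/2$.

Let $s=\log\sup_E|f-f(z)|$. We may assume $s<\phi(\ell)$. The set $E$ meets every circle about $z$ of radius less than $\lambda$. Applying the theorem on $D(z,\lambda)$ gives
$$c_0(\phi(\ell)-s)\le\phi(\ell)-\phi(\lambda/2).$$
This proves (ii). For (iii), take $\lambda=\varepsilon(z)$ in (ii), with $c_1$ sufficiently small. ∎

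**Lemma 5.** *Let $K$ be a continuum containing a rapid point $z$. If $f^n(K)$ is small for all large $n$, then $K=\{z\}$.*

*Proof.* Suppose not. Put $z_n=f^n(z)$, and let
$$\lambda_n=\max_{w\in f^n(K)}|w-z_n|>0,\qquad x_n=\log\frac{2\ell(z_n)}{\lambda_n}.$$
For large $n$, Lemma 4(i) gives $\lambda_n<\ell(z_n)$, and (1) gives $\log(2\ell(z_{n+1}))\le(1-\beta/2)u(z_n)$. By Lemma 4(ii),
$$0<x_{n+1}\le-\tfrac\beta2u(z_n)+C|z_n|^{\rho-\beta}x_n.$$
Positivity forces $|z_n|^\beta\le Cx_n$. Substituting this back gives $x_{n+1}\le Cx_n^{\rho/\beta}$. So $\log x_n$, and hence $\log|z_n|$, grows at most exponentially. Then $z$ is not rapid. ∎

**Lemma 6.** *Rapid points lie in $J(f)$. In particular, $A(f)\subset J(f)$, and every level has empty interior.*

*Proof.* (Compare [S, §3].) Suppose that $f^n\to\infty$ uniformly on a disc $D$ about a rapid point $z$. For large $n$, neither $f^n$ nor $f^{n+1}$ vanishes in $D$. By Lemma 2(ii), $f^n(D)$ contains no annulus $\{r<|w|<2r\}$. So the image of $D$ under a branch of $\log f^n$ contains no disc of radius $4$.

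By Bloch's theorem, the derivatives $(\log f^n)'$ are uniformly bounded near $z$. A sufficiently small closed disc about $z$ now contradicts Lemma 5.

Finally, $f^n\to\infty$ uniformly on each level, so an interior point of a level would lie in the Fatou set. ∎

## 4. The loops are Jordan curves

**Lemma 7.** *Let $G$ be a bounded Jordan domain and let $g=f^n$. Each component $U$ of $g^{-1}(G)$ is a bounded Jordan domain, and $g:\partial U\to\partial G$ is an orientation-preserving covering. A point $w\in g^{-1}(\partial G)$ lies on the boundary of exactly $d$ components, where $d$ is the local degree of $g$ at $w$.*

*Proof.* If $g$ maps a Jordan curve into $\overline G$, it maps the inside of that curve into $G$, by the argument principle and openness. In particular, $U$ is simply connected.

By the Schoenflies theorem, near $w$ the set $g^{-1}(G)$ consists of $d$ topological sectors. They alternate with $d$ sectors mapped outside $\overline G$. If two of the former belonged to $U$, a Jordan curve in $U\cup\{w\}$ would enclose points mapped outside $\overline G$. So they belong to distinct components.

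Thus $\partial U$ is a compact connected one-dimensional manifold, on which $g$ is an orientation-preserving local homeomorphism. ∎

Apply Proposition 3 with $\Theta=\max\{1,\log C_0\}$. Fix $t\le t_0$ such that every $\overline{B(z,t)}$ is small. In this section $R$ is *large*: $R^{-\beta}\le t$, Lemmas 2 and 4 apply for $r,|z|\ge R$, and $M(r)>C_0r$ for $r\ge R$. Write $R_n=M^n(R)$.

Let $U_{n,k}$ be the component of $\{|f^k|<R_{n+k}\}$ containing $0$. These Jordan domains increase with $k$. Their union $H_n$ is the hole of $A_{R_n}(f)$ containing $0$, and $\partial H_n$ is a *fundamental loop* in the terminology of [RS].

The domain $U_{n,k+1}$ is a component of $f^{-1}(U_{n+1,k})$, and $H_n$ is a component of $f^{-1}(H_{n+1})$. Moreover,
$$D(0,R_n)\subset U_{n,k}\subset H_n\subset D(0,C_0R_n).\tag{2}$$
The last inclusion follows by induction on $k$. Indeed, if $U_{n+1,k}\subset D(0,C_0R_{n+1})$, then $U_{n,k+1}$ misses the circle given by Lemma 2(i) for $r=R_n$.

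**Lemma 8.** *Let $N=\lceil2\pi/t\rceil+2$. For all $n,k\ge0$:*

- *(i) Along any path that follows $\partial U_{n,k}$ in the positive direction, $\arg z$ decreases by at most $1$. Also, $\partial U_{n,k}$ is a union of at most $N$ small arcs.*
- *(ii) Every component of $f^{-1}(U_{n+1,k})$ other than $U_{n,k+1}$ is small.*

*Proof.* For $k=0$ the boundaries are circles, and (i) is clear. Assume (i) for a given $k$ and all $n$. Let $U$ be any component of $f^{-1}(U_{n+1,k})$.

By (2), on $\partial U$ we have $|z|\ge R_n$, and $\log|f|$ oscillates by at most $\Theta$. By Lemma 7 and the induction hypothesis, $\arg f$ decreases by at most $1$ along positively oriented subarcs of $\partial U$.

Start at any $w_0\in\partial U$ and follow $\partial U$ positively. By Proposition 3, the first exit from $B(w_0,t)$, if there is one, is at a point $w_1$ of the top. Repeat from $w_1$, and so on.

Each completed step increases $\arg z$ by $t$. A final incomplete step changes it by less than $t$ in absolute value. Along a path with $m$ completed steps, the change of $\arg z$ therefore exceeds $(m-1)t\ge-1$.

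Now consider one full circuit. If $U=U_{n,k+1}$, the change is $2\pi$, so $m+1\le N$. This proves (i) for $k+1$. Otherwise $0\notin\overline U$ and the change is $0$, so $m=0$. Then $\partial U$, and hence $U$, lies in $B(w_0,t)$. This proves (ii). ∎

Taking increasing unions in (ii), we obtain:

> **(3)** Every component of $f^{-1}(H_{n+1})$ other than $H_n$ has small closure, contained in $\{|z|\ge R_n\}$.

**Lemma 9.** *Fix $q\ge0$. Let $n_i\to\infty$, and let $E_i$ be continua in a fixed bounded set. Suppose that $f^{n_i+q}(E_i)$ is small and lies in $\{|w|\ge R_{n_i}\}$. Then $\operatorname{diam}E_i\to0$.*

*Proof.* For $0\le j\le n_i$ we have $|f^{j+q}|\ge R_j$ on $E_i$, by the definition of $M$. By Lemma 4(i) and downward induction, each $f^{j+q}(E_i)$ is small.

Any Hausdorff limit of a subsequence of $(E_i)$ is thus a continuum in $X_q$ whose images under all the maps $f^{j+q}$ are small. By Lemma 5, it is a point. ∎

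**Proposition 10.** *Each $H_n$ is a Jordan domain.*

*Proof.* Replacing $R$ by $R_n$, it suffices to treat $H_0$. This domain is simply connected, being an increasing union of Jordan domains.

Fix $n$, and let $d_n$ be the number of zeros of $f^n$ in $D(0,C_0R)$, with multiplicity. The covering $f^n:\partial U_{0,n+k}\to\partial U_{n,k}$ has degree at most $d_n$. By Lemma 8, $\partial U_{0,n+k}$ is a union of at most $Nd_n$ arcs whose images under $f^n$ are small and lie in $\{|w|\ge R_n\}$.

As $k\to\infty$, these boundaries converge to $\partial H_0$ in the Hausdorff metric. So $\partial H_0$ is a union of at most $Nd_n$ continua with the same property. By Lemma 9, their largest diameter tends to $0$ as $n\to\infty$.

A continuum that is a finite union of subcontinua of arbitrarily small diameter is locally connected (Sierpiński; see [N, Theorem 8.4]). By Carathéodory's theorem, a Riemann map $\varphi:\mathbb D\to H_0$ therefore extends continuously to $\overline{\mathbb D}$.

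Suppose that $\varphi$ identifies two boundary points. The two corresponding radii map to a Jordan curve $\Gamma\subset\overline{H_0}$, and one of the sectors between them maps inside $\Gamma$. Since $\varphi$ is not constant on any boundary arc, $\Gamma$ surrounds a point $z\in\partial H_0\subset A_R(f)$.

By (2) and the maximum principle, $|f^n|\le C_0R_n$ inside $\Gamma$. On the other hand, $|f^n(z)|\ge R_n$. By Cauchy's estimates, some closed disc about $z$ has small image under every $f^n$. This contradicts Lemma 5. ∎

## 5. Proof of Theorem A

We use the following classical results.

- **(T1)** A continuum in the sphere is locally connected if its complementary components have locally connected boundaries and diameters tending to $0$ [W1, VI (4.4)].
- **(T2)** Remove from the sphere a sequence of Jordan domains with disjoint closures, dense union and diameters tending to $0$. The result is a Sierpiński carpet. The boundaries of these domains, the *peripheral circles*, are preserved by homeomorphisms between carpets. Any homeomorphism from a peripheral circle of one carpet to a peripheral circle of another extends to a homeomorphism of the carpets [W2].
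- **(T3)** The homeomorphisms of a carpet act transitively on the points that lie on no peripheral circle [K].

Replacing $R$ by $M^m(R)$ only shifts the index $q$ by $m$. So in parts 1 and 2 we may assume that $R$ is large.

**Part 1.** Lemma 6 gives $X_q\subset J(f)$. Let $U$ be a hole of $X_q$ and let $z\in U$. Then $|f^{n+q}(z)|<R_n$ for all large $n$. Since $X_q=f^{-(n+q)}(A_{R_n}(f))$, the hole $U$ is a component of $f^{-(n+q)}(H_n)$ for all $n$ from some least value $n(U)\ge0$ onwards. By Proposition 10 and Lemma 7, it is a bounded Jordan domain.

If $n=n(U)\ge1$, then (3) shows that
$$f^{n-1+q}(\overline U)\text{ is small and lies in }\{|w|\ge R_{n-1}\}.\tag{4}$$

Fix $m$. Since $\partial H_m\subset X_q$, each hole lies in $H_m$ or in $\{|z|\ge R_m\}$. For each $n$, only finitely many holes in $H_m$ have $n(U)=n$, because each contains a zero of $f^{n+q}$. By (4) and Lemma 9, the diameters of the holes in $H_m$ tend to $0$. As $m$ is arbitrary, the spherical diameters of all holes tend to $0$.

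Every component of $X_q$ is unbounded [RS, Theorem 1.1], so $X_q\cup\{\infty\}$ is a continuum. It is locally connected by (T1), and so is its open subset $X_q$. In particular, every point of $X_q$ is joined to $\infty$ by an arc in $X_q\cup\{\infty\}$. Any two such arcs cross the Jordan curve $\partial H_m$ when $m$ is large. So $X_q$ is arcwise connected. By (2), it is a spider's web.

On the boundary of a hole of $X_{q+1}$ we have $|f^{n+q+1}|\le C_0R_n<R_{n+1}$ for large $n$. This gives a fact needed below:

> **(5)** The closure of each hole of $X_{q+1}$ lies in a hole of $X_q$.

**Part 2.** Call an admissible $R$ *exceptional* if, for some critical point $w$ and some $j\in\mathbb Z$, the ratio $|f^{n+j}(w)|/M^n(R)$ eventually stays between two positive constants. This property is unchanged when $R$ is replaced by $M^m(R)$.

The function $M(r)/r^2$ is eventually increasing, so $M^n(R')/M^n(R)\to\infty$ whenever $R'>R$. Each pair $(w,j)$ therefore gives at most one exceptional $R$. Hence there are only countably many.

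Suppose that two holes of $X_q$ share a boundary point $z$. For all large $n$, both are components of $f^{-(n+q)}(H_n)$, and $f^{n+q}(z)\in\partial H_n$. By Lemma 7, the orbit of $z$ contains a critical point. By (2), $R$ is exceptional.

For every other $R$, the holes have disjoint closures. Their union is dense by Lemma 6. So $X_q\cup\{\infty\}$ is a carpet by (T2). The point $\infty$ lies on no peripheral circle.

**Part 3.** Increasing $R$ makes $A_R(f)$ smaller, so we may assume that $R$ is not exceptional. By running through a countable dense subset of $\mathbb C\setminus Y$, choose disjoint closed discs in $\mathbb C\setminus Y$ with dense union and diameters tending to $0$. Removing their interiors from the sphere gives a carpet $S\supset Y$.

By (T2) and (T3), there is a homeomorphism $S\to A_R(f)\cup\{\infty\}$ fixing $\infty$. Extend it across each disc by the Schoenflies theorem. The diameters of the holes tend to $0$ on both sides, so the extension is a homeomorphism of the sphere.

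**Part 4.** The set $A(f)$ is an increasing union of arcwise connected sets, so it is arcwise connected.

Choose large non-exceptional radii for $f$ and $g$, with levels $X_q$ and $X_q'$. For each hole $U$ of $X_q$, the set $\overline U\cap X_{q+1}$ is a carpet with peripheral circle $\partial U$, by (5) and (T2). The same holds for $g$.

Start with a homeomorphism $\Phi:X_0\cup\{\infty\}\to X_0'\cup\{\infty\}$ fixing $\infty$. Suppose it has been extended to level $q$. It then pairs each hole $U$ of $X_q$ with a hole $U'$ of $X_q'$. By (T2), extend it to each $\overline U\cap X_{q+1}$, with image $\overline{U'}\cap X'_{q+1}$. Since the diameters of the holes tend to $0$, this gives a homeomorphism at level $q+1$.

We obtain a bijection $\Phi:A(f)\to A(g)$ that is continuous on each level. It maps $U\cap A(f)$ into $U'$ for every hole $U$.

Let $z_i\to z$ in $A(f)$, with $z\in X_q$. To prove that $\Phi(z_i)\to\Phi(z)$, we may assume that each $z_i$ lies in a hole $U_i$ of $X_{q+1}$. By (5), $z\notin\overline{U_i}$, so each hole occurs only finitely often. Hence the spherical diameters of $U_i$ and $U_i'$ tend to $0$. Replacing $z_i$ by a point of $\partial U_i\subset X_{q+1}$ now proves the convergence. The same argument applies to $\Phi^{-1}$. ∎

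**Remark.** For $f_p$ we have $M(r)=f_p(r)$. Its critical values are real and alternate in sign [D1, §3], and their moduli tend to infinity by the proof of Lemma 11 below. Choose a large $R$ such that $M(R)=f_p(w)$ for a critical point $w$. Then $f_p(w)\in\partial H_1$. By Lemma 7, two holes of $A_R(f_p)$ touch at $w$. So part 2 fails for infinitely many $R$.

## 6. Proof of Theorem B

Points of $A(f)$ are covered by Theorem A. Let $z\notin A(f)$, write $z_n=f^n(z)$, and fix a large $R$.

As in [O], let $G_q$ be the hole of $X_q$ containing $z$. By (5), $K=\bigcap G_q=\bigcap\overline{G_q}$ is a continuum. By (4) and Lemma 4(i), every hole of $X_0$ other than $H_0$ is small. Since $f^n(G_n)$ lies in a hole of $X_0$,
$$\text{each }f^n(K)\text{ is small or is contained in }H_0.\tag{6}$$

**It suffices to prove that $K=\{z\}$.** In that case the Jordan curves $\partial G_q\subset A(f)\subset J(f)$ shrink to $z$, so $z\in J(f)$. An arc in $X_{q+1}$ from $\partial G_{q+1}$ to $\partial G_q$, stopped when it first reaches $\partial G_q$, lies in $\overline{G_q}$. Join these arcs along the curves $\partial G_q$, and add an arc in $X_0$ from $\partial G_0$ to $\infty$. This gives a path from $z$ to $\infty$ that otherwise lies in $A(f)$. The path contains the required arc.

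In case (i), $K=\{z\}$ follows from (6) and Lemma 5.

In case (ii), Section 2 allows us to take $\rho=1$, $\alpha=0.95$ and $\beta=0.9$. We first show that critical values are sparse. Let $\nu(T)$ be the number of critical points $w$ with $|f(w)|\le T$, counted with multiplicity.

**Lemma 11.** *For $f\in\mathcal E_p$, $p\ge3$, we have $\nu(T)=\frac p\pi\tan\left(\frac\pi p\right)\log T+O(1)$.*

*Proof.* Put $\mu=e^{i\pi/p}$ and $F(\zeta)=f(\mu\zeta)$. In the sector $|\arg\zeta|\le\pi/p$,
$$F(\zeta)=a_0e^{\mu\zeta}+a_{p-1}e^{\bar\mu\zeta}+O\big(e^{|\zeta|\cos(2\pi/p)}\big),$$
and the differentiated formula also holds. The larger of $|e^{\mu\zeta}|$ and $|e^{\bar\mu\zeta}|$ is at least $e^{|\zeta|\cos(\pi/p)}$. So the large zeros of $F'$ in the sector lie in a horizontal strip. In any such strip,
$$e^{-\bar\mu\zeta}F'(\zeta)=a_0\mu e^{2i\zeta\sin(\pi/p)}+a_{p-1}\bar\mu+o(1).$$
By Rouché's theorem, these zeros are simple and have the form $\zeta_j=\zeta_*+j\pi/\sin(\pi/p)+o(1)$. At them,
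$$F(\zeta_j)=a_{p-1}e^{\bar\mu\zeta_j}(1-\bar\mu^2+o(1)).$$
Hence $\log|F(\zeta_j)|=j\pi\cot(\pi/p)+O(1)$. The other $p-1$ sectors are treated in the same way, after a cyclic permutation of the coefficients. ∎

**Step 1: the orbit makes gaps.** We claim that there are infinitely many $m$ with
$$|z_m|\ge\max_{j<m}|z_j|+1/|z_m|.\tag{7}$$
Call $m$ a *record* if $|z_m|>\max_{j<m}|z_j|$. The record moduli tend to infinity. If the claim fails, then $|z_{m+1}|<|z_m|+1$ at every large record $m$.

By Lemma 4(iii), the component of $\{|f|<|z_m|+1\}$ containing $z_m$ then lies in $D(z_m,\varepsilon(z_m))$. It contains a zero of $f$, by the minimum principle.

For large $T$, consecutive record moduli in $[T,2T]$ differ by less than $1/T$. We can therefore select at least $cT^2$ of them at mutual distances at least $1/T$. This gives $cT^2$ distinct zeros in $D(0,3T)$. Since $\log M(r)=O(r)$, that contradicts Jensen's formula.

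**Step 2: disjoint pullbacks.** We now use the first-entry argument familiar from polynomial puzzles. Fix $T_0\ge1$ such that, for $|w|\ge T_0$, Lemma 4 applies and
$$\log(2|w|)\le(1-\beta/2)u(w),\qquad\varepsilon(w)<\frac1{10|w|}.$$
Take $m$ satisfying (7), with $T=|z_m|$ large. Put $D_m=D(z_m,1/(3T))$. For $j<m$, let $D_j$ be the component of $f^{-1}(D_{j+1})$ containing $z_j$. These are Jordan domains.

If $\operatorname{diam}D_{j+1}\le2T_0$, Lemma 4(iii) gives
$$D_j\subset D(w,\varepsilon(w))\quad\text{whenever }w\in D_j\text{ and }|w|\ge T_0.\tag{8}$$
Whether or not such a $w$ exists, it follows that $\operatorname{diam}D_j\le2T_0$. By downward induction, both statements hold for all $j<m$. In particular, every $D_j$ lies in $D(0,2T)$.

If $w\in D_j\cap D_m$ with $j<m$, then (8) gives $|z_j|>T-\frac1{3T}-\frac1{5T}$. This contradicts (7). Applying iterates of $f$, we conclude that $D_0,\dots,D_m$ are pairwise disjoint.

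**Step 3: the degree.** Let $k_j$ be the number of critical points in $D_j$, with multiplicity. By Riemann–Hurwitz, the degree $d$ of $f^m:D_0\to D_m$ satisfies
$$d=\prod_{j<m}(1+k_j)\le2^{\sum_{j<m}k_j}.$$
Disjointness gives $\sum_{j<m} k_j\le\nu(2T)$. For $p\ge4$,
$$\frac{p\log2}{\pi}\tan\frac\pi p\le\frac{4\log2}\pi<0.89.$$
So Lemma 11 gives $d\le CT^{0.89}$.

If $f$ is a multiple of $f_3$, the critical points $w,\omega w,\omega^2w$ have the same image. If two of them lay in $\bigcup_{j<m}D_j$, disjointness would put them in the same $D_j$. For $|w|\ge T_0$, this contradicts (8). Thus $\sum_{j<m} k_j\le\nu(2T)/3+O(1)$. Since $\sqrt3\log2/\pi<0.89$, we again have $d\le CT^{0.89}$.

**Step 4: $K$ is a point.** For all $n$,
$$f^n(K)\subset D(z_n,C+\ell(z_n)).$$
When $|z_n|$ is below a fixed bound, this follows directly from (6). When $|z_n|$ is large, apply (6) to $f^{n+1}(K)$ and use Lemma 4(i) or 4(iii).

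Take $n=m+1$. By (1), $\log(C+\ell(z_{m+1}))\le(1-\beta/2)u(z_m)$. So Lemma 4(iii) gives $f^m(K)\subset D(z_m,\varepsilon(z_m))$. In particular, $K\subset D_0$.

Let $\varphi:\mathbb D\to D_0$ be a Riemann map with $\varphi(0)=z$. Then $3T(f^m\circ\varphi-z_m)$ is a Blaschke product of degree $d$. On $\varphi^{-1}(K)$ its modulus is at most $\delta^d$, where
$$\delta=\big(3T\exp(-c_1T^{0.9})\big)^{1/d}\le\exp(-cT^{0.01}).$$
Each point of $\varphi^{-1}(K)$ is therefore within $2\delta$ of one of the $d$ zeros. This connected set contains $0$ and has diameter at most $4d\delta$.

By Schwarz's lemma, $|\varphi(\zeta)-z|\le2T_0|\zeta|$. Hence $K\subset\overline{D}(z,8T_0d\delta)$. As $m\to\infty$ through the times satisfying (7), we have $d\delta\to0$. Thus $K=\{z\}$.

**The final assertions.** Every escaping point is joined within $I(f)$ to the arcwise connected set $A(f)$. So $I(f)$ is arcwise connected.

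Every point of the Fatou set has a bounded orbit, contained in some $H_m$. Its Fatou component misses $A(f)\subset J(f)$, so it lies in the interior of a component of $\mathbb C\setminus A(f)$. The iterates of the latter component cannot cross $\partial H_m$, so it too has bounded orbit.

Osborne [O, Theorem 1.5] proved that, when $A_R(f)$ is a spider's web, the interior of a component of $\mathbb C\setminus A(f)$ with bounded orbit consists of non-wandering Fatou components. Therefore $f$ has no wandering domains. ∎

## References

- **[A]** V. Azarin, *Growth Theory of Subharmonic Functions*, Birkhäuser, 2009.
- **[BJR]** K. Barański, X. Jarque and L. Rempe, Brushing the hairs of transcendental entire functions, *Topology Appl.* 159 (2012), 2102–2114.
- **[D1]** Y. Dourekas, Cantor bouquets in spiders' webs, *Conform. Geom. Dyn.* 24 (2020), 1–28.
- **[D2]** Y. Dourekas, A new family of entire functions with no wandering domains, arXiv:1910.00958.
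- **[H]** L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
- **[K]** J. Krasinkiewicz, On homeomorphisms of the Sierpiński curve, *Prace Mat.* 12 (1969), 255–257.
- **[N]** S. B. Nadler, *Continuum Theory*, Marcel Dekker, 1992.
- **[O]** J. W. Osborne, The structure of spider's web fast escaping sets, *Bull. London Math. Soc.* 44 (2012); arXiv:1011.0359.
- **[R]** T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
- **[RRRS]** G. Rottenfusser, J. Rückert, L. Rempe and D. Schleicher, Dynamic rays of bounded-type entire functions, *Ann. of Math.* 173 (2011), 77–125.
- **[RS]** P. J. Rippon and G. M. Stallard, Fast escaping points of entire functions, *Proc. London Math. Soc.* 105 (2012), 787–820.
- **[S]** D. J. Sixsmith, Julia and escaping set spiders' webs of positive area, *Int. Math. Res. Not.* (2015), no. 19, 9751–9774.
- **[SC]** *Sierpiński carpet Julia sets of transcendental entire functions*, arXiv:2609.22740.
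- **[W1]** G. T. Whyburn, *Analytic Topology*, American Mathematical Society, 1942.
- **[W2]** G. T. Whyburn, Topological characterization of the Sierpiński curve, *Fund. Math.* 45 (1958), 320–324.
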